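# Measuring physical entropy from below: a tight bound from response and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods for measuring the entropy of a nonequilibrium steady state typically overestimate it, by an amount that sampled configurations cannot reveal. Kinetics has been proposed as the source of a further upper bound. We point out that the underlying inequality runs the other way, and turn it into a lower bound that needs only the time-dependent mobility and the spread of a tagged particle. The bound holds for any square-integrable forces in the presence of white noise, arbitrarily far from equilibrium, without Markov or mixing assumptions. It is tight: every distribution in a broad class is the steady state of a dynamics that attains it. Its matrix form is exact for linear systems. For weakly nonlinear ones its error is of second order, uniformly in system size and driving. We extend the bound to fluids of identical particles, to conductivities, and to inertial dynamics.

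---

The entropy of a driven material is set by the distribution of its microstates, and most ways of measuring it approach it from one side. A compressed file or a maximum-entropy model accounts for the order it has detected, and overestimates the entropy by the order it has missed [1–3]. Generative models supply estimates [4], but their error is hard to certify. As Diamant and Ariel explain in their Perspective [1], a rare and narrow peak can lower the entropy without limit and never show up in a set of snapshots. Classical lower bounds need the Fisher information of the distribution [5] or its log-concavity [6], neither of which is generally available out of equilibrium. Here we obtain a lower bound from kinetic measurements.

We start from the entropy–kinetics relation of Ref. [7], which is Eq. (5) of Ref. [1]. Let $H=-\int p\ln p$ be the steady-state entropy, with lengths in a fixed unit, and let $w$ be the propagator of a Markov process $X_t$. The relation reads

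$$
H\le G(\tau),\qquad G(t)=-\int dx'\,p(x')\int dx\,w(x|x';t)\ln w(x|x';t),\tag{1}
$$

where $\tau$ is a relaxation time. It has been used to connect the entropy with the diffusion coefficient [7,8]. However, $G$ is a conditional entropy, so

$$
H-G(t)=I(X_0;X_{-t})\ge0,\tag{2}
$$

with $I$ the mutual information. For a particle in a one-dimensional harmonic trap with relaxation time $\tau$, for example, $G(\tau)=H+\tfrac12\ln(1-e^{-2})<H$. Thus Eq. (1) holds only when memory is completely lost, and then as an equality.

The inequality valid at every lag is $H\ge G(t)$. By itself it is of little use, because $G$ is again an entropy over the whole phase space. We show that $G$ can be bounded from below by one-particle functions. The mechanism is related to fluctuation–response inequalities [9,10], which limit a response by a variance. The closest mathematical precedent we know is an entropy estimate for martingales [11], compared with ours below.

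*Dynamics and measured functions.*

Consider $n$ coordinates obeying

$$
dX_t=b_t\,dt+\sqrt{2D_0}\,dW_t,\qquad \langle|b_t|^2\rangle\le nB^2<\infty.\tag{3}
$$

Let $\mathcal F_t$ be the history up to time $t$ of all variables, observed or not. The future increments of the Wiener process $W$ are independent of $\mathcal F_t$, and the drift $b_t$ is any progressively measurable process. It may include nonreciprocal forces, self-propulsion along hidden orientations, quenched disorder, and memory.

We observe the system at time $0$ and look back by a lag $t$. Let $Y_t=X_0-X_{-t}$ be the displacement, unwrapped if the box is periodic, and define

$$G(t)=H(Y_t|\mathcal F_{-t}).$$

For a Markov process in $\mathbb R^n$ this is the function in Eq. (1). We call a system confined if $X_0\in\mathbb R^n$ has finite variance. Then $H\ge G(t)$, because conditioning lowers entropy.

The first measured function is the response matrix $R$, defined by

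$$
\big\langle Y_T\,(W_{-t}-W_{-t'})^{\sf T}\big\rangle=\sqrt{2D_0}\int_t^{t'}R(u)\,du,\qquad 0\le t<t'\le T.\tag{4}
$$

The left side does not depend on $T$. A locally square-integrable $R$ exists because $\phi\mapsto\langle Y_T\int\phi\,dW\rangle$ is a bounded linear map on $L^2$.

An external force enters Eq. (3) as a bias of the noise. By Novikov's formula [12], $R_{ij}(t)$ is therefore the mean shift of coordinate $i$ per unit kick given to coordinate $j$ a time $t$ earlier. The average $r(t)={\rm tr}\,R(t)/n$ is the time-dependent mobility of a tagged particle, divided by its bare value.

The second function is the spread,

$$\Sigma(t)=\langle{\rm Cov}(Y_t|\mathcal F_{-t})\rangle,\qquad \sigma^2(t)={\rm tr}\,\Sigma(t)/n .$$

It can be measured from replicas started in the same state [13]. Without replicas, the error of any predictor based on the past bounds it from above. In particular, $\sigma^2(t)\le\Delta(t)=\langle|Y_t|^2\rangle/n$, the mean-square displacement per coordinate.

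*Entropy bound from response and spread.*

**Theorem 1.** For any process of the form (3) and every $t>0$,

$$
\frac{G(t)}{n}\ \ge\ \frac12\ln(4\pi eD_0t)-\frac12\int_0^t\frac{1-\eta(u)}{u}\,du,\qquad \eta(u)=\frac{2D_0u\,r(u)^2}{\sigma^2(u)}.\tag{5}
$$

The same holds with $\Delta$ in place of $\sigma^2$. It also holds with $\eta$ replaced by the larger quantity

$$
\eta_{\rm mat}(u)=\frac{2D_0u}{n}\,{\rm tr}\big[R^{\sf T}\Sigma^{-1}R\big](u).\tag{6}
$$

In all three cases the integral converges at $0$ as an improper integral. For a confined system, the right side of Eq. (5) is a lower bound on $H/n$.

For free diffusion $\eta=1$. The integral limits how much entropy the forces can have removed. The idea of the proof is that a configuration which responds to past noise carries information about that noise, and this information is part of its entropy.

*Proof.* Step 1: short lags. Put $\beta=\beta(t)=B\sqrt{t/2D_0}$. The triangle inequality in Eq. (3) gives $|\sqrt{\Delta/2D_0t}-1|\le\beta$.

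We use Föllmer's inequality [14]: the law of a Wiener path with an added non-anticipating drift $\phi$ has relative entropy at most $\frac12\int\langle|\phi|^2\rangle$ with respect to Wiener measure. Apply it conditionally on $\mathcal F_{-t}$ and pass to the endpoint of the path. The conditional law of $Y_t$ then has mean relative entropy at most $n\beta^2/2$ with respect to the centered Gaussian of variance $2D_0t$. Writing out this relative entropy gives

$$
\frac{G(t)}n\ge\frac12\ln(4\pi D_0t)+\frac{\Delta(t)}{4D_0t}-\frac{\beta^2}{2}.\tag{7}
$$

Since Gaussians maximize entropy at given covariance, also

$$G\le\tfrac12\ln\det(2\pi e\Sigma)\le\tfrac n2\ln(2\pi e\Delta).$$

Hence $G(t)$ is finite and $\Sigma(t)$ is invertible. For $\beta\le1$ these estimates yield

$$
-\beta\ \le\ \frac{G}{n}-\frac12\ln(4\pi eD_0t)\ \le\ \frac{\ln\det(2\pi e\Sigma)}{2n}-\frac12\ln(4\pi eD_0t)\ \le\ \beta.\tag{8}
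$$

Step 2: one time window. Fix $t'=t+\delta$, and set $Y=Y_{t'}$, $\mathcal G=\mathcal F_{-t'}$, and $Z=W_{-t}-W_{-t'}$.

The difference $Y-Y_t$ is known at time $-t$, so $G(t)=H(Y|\mathcal F_{-t})\le H(Y|Z,\mathcal G)$. As $Z$ is independent of $\mathcal G$,

$$
G(t')-G(t)\ge I(Y;Z|\mathcal G)=H(Z)-H(Z|Y,\mathcal G).
$$

The vector $\tilde Y=Y-\langle Y|\mathcal G\rangle$ has covariance $\Sigma=\Sigma(t')$. Its cross-covariance with $Z$ is $K=\sqrt{2D_0}\,\delta\bar R$, where $\bar R$ is the mean of $R$ over $[t,t']$. The residual $Z-K^{\sf T}\Sigma^{-1}\tilde Y$ thus has covariance $\delta\mathbb 1-K^{\sf T}\Sigma^{-1}K$.

The entropy $H(Z|Y,\mathcal G)$ is at most that of the residual, which is at most that of a Gaussian with the same covariance. Therefore

$$
G(t')-G(t)\ge-\frac12\ln\det\Big(\mathbb 1-\frac{K^{\sf T}\Sigma^{-1}K}{\delta}\Big)\ge D_0\,\delta\;{\rm tr}\big[\bar R^{\sf T}\Sigma(t')^{-1}\bar R\big].\tag{9}
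$$

Step 3: integration. Both $G$ and $\Sigma$ are nondecreasing. At almost every $t$, then, $G$ is differentiable, $\Sigma$ is continuous, and $\bar R\to R(t)$ as $\delta\to0$. At such points Eq. (9) bounds $\dot G$ from below. A nondecreasing function grows by at least the integral of its derivative, so

$$
G(t)-G(t_0)\ge D_0\int_{t_0}^t{\rm tr}\big[R^{\sf T}\Sigma^{-1}R\big]du\ge nD_0\int_{t_0}^t\frac{r^2}{\sigma^2}\,du\ge nD_0\int_{t_0}^t\frac{r^2}{\Delta}\,du.\tag{10}
$$

The middle step is the Cauchy–Schwarz inequality $({\rm tr}\,R)^2\le{\rm tr}[R^{\sf T}\Sigma^{-1}R]\,{\rm tr}\,\Sigma$.

For each version of $\eta$, Eq. (10) shows that $G(t_0)/n+\frac12\int_{t_0}^t\eta\,du/u$ is nondecreasing in $t_0$ and at most $G(t)/n$. It therefore has a limit as $t_0\to0$, and Eq. (8) gives Eq. (5).

It remains to check that the limit is finite. All versions satisfy

$$\eta\ge\frac{r^2}{(1+\beta)^2}\ge \frac{2r}{1+\beta}-1 .$$

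Equations (3) and (4) and the Cauchy–Schwarz inequality give $|\int_0^u(r-1)|\le u\beta(u)$. Integration by parts then bounds $\int_{t_0}^t(1-\eta)\,du/u$ from above, uniformly in $t_0$. ∎

Finitely many lags already give a rigorous bound. Take $t_0<\dots<t_m$ with $\beta(t_0)\le1$, and let $\bar r_k$ be the mean of $r$ over $[t_{k-1},t_k]$. For a confined system, Eqs. (8) and (9) give

$$
\frac Hn\ge\frac12\ln(4\pi eD_0t_0)-B\sqrt{\frac{t_0}{2D_0}}+D_0\sum_{k=1}^m\frac{(t_k-t_{k-1})\,\bar r_k^{\,2}}{\Delta(t_k)}.\tag{11}
$$

No many-body distribution is sampled. The hidden narrow peak of Ref. [1] is controlled by the bound $B$ on the forces, which must be known or estimated separately.

There is also a closed form. If a confined system has $\eta(t)\ge e^{-t/\tau}$ at all lags, letting $t\to\infty$ in Eq. (5) gives

$$
\frac Hn\ge\frac12\big[\ln(4\pi eD_0\tau)-\gamma_{\rm E}\big],\tag{12}
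$$

where $\gamma_{\rm E}$ is Euler's constant. This is the counterpart of the diffusion bound in Eq. (6) of Ref. [1], with the direction reversed and $\tau$ defined by measured functions.

Out of equilibrium the response must be measured, and cannot be inferred from the Einstein relation. A planar trap with drift $-kx+\omega\hat z\times x$ has an entropy independent of $\omega$, while $\Delta=(2D_0/k)(1-e^{-kt}\cos\omega t)$. Substituting $\dot\Delta/2D_0$ for $r$ would make the bound diverge as $\omega\to\infty$.

*Tightness.*

For a linear drift $b=-AX$, with any stable and possibly nonsymmetric $A$, the matrix bound is exact. Here $R=e^{-At}$, the propagator is Gaussian, and $\dot\Sigma=2D_0RR^{\sf T}$. Thus

$$D_0\,{\rm tr}[R^{\sf T}\Sigma^{-1}R]=\tfrac12\tfrac{d}{dt}\ln\det\Sigma=\dot G,$$

and $G(t)\to H$.

One might expect the scalar bound, which uses only two one-particle functions, to be loose for any strongly correlated distribution. This is not so.

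**Theorem 2.** Let $p=f\gamma$ be a probability density on $\mathbb R^n$, where $\gamma$ is an isotropic Gaussian density and $\ln f$ is smooth and bounded together with all its derivatives. Then

$$
H[p]=\max\ \lim_{t\to\infty}\frac n2\left[\ln(4\pi eD_0t)-\int_0^t\Big(\frac1u-\frac{2D_0\,r(u)^2}{\sigma^2(u)}\Big)du\right].\tag{13}
$$

The maximum is over stationary processes of the form (3) whose one-time distribution is $p$.

The class includes every smooth many-body landscape on a bounded region, with any number of wells. So no property of $p$ within this class can justify a positive correction to the bound. The maximizing dynamics is a stationary version of Föllmer's process [14], which is also the basis of stochastic localization [15].

*Proof.* The bracket is nondecreasing in $t$, and Theorem 1 bounds its limit by $2H/n$. We construct a process that attains this value. Choose units in which $D_0=1$ and $\gamma$ is the standard Gaussian. Below, $c$ denotes constants that depend on $f$ and $n$.

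Construction. Let $\mathcal F_u$ be generated by the increments of $W$ up to time $u$. Let

$$O_u=\sqrt2\int_{-\infty}^ue^{-(u-u')}dW_{u'}$$

be the stationary Ornstein–Uhlenbeck process. For $v\ge0$, put $f_v(y)=\langle f(e^{-v}y+\sqrt{1-e^{-2v}}\,\xi)\rangle$, with $\xi$ a standard Gaussian vector, and $g_v=2\nabla\ln f_v$.

Each derivative with respect to $y$ produces a factor $e^{-v}$, and $\partial_vf_v=\nabla^2f_v-y\cdot\nabla f_v$. Hence

$$
|g_v|,\ \|\nabla g_v\|\le ce^{-v},\qquad|\partial_vg_v(y)|\le ce^{-v}(1+|y|).
$$

For each target time $t$, solve

$$
y^t_u=O_u+\int_{-\infty}^ue^{-(u-u')}g_{t-u'}(y^t_{u'})\,du',\qquad u\le t,\tag{14}
$$

and set $X_t=y^t_t$. The Lipschitz constant of $g$ is integrable in time, so Picard iteration gives a unique, non-anticipating solution. The construction commutes with time shifts, so $X$ is stationary.

The process has the form (3). The difference $y^t_u-O_u$ is bounded and is Lipschitz in $u$, with constants independent of $t$. For $t'>t$, Gronwall's inequality applied to Eq. (14) gives

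$$
\sup_{u\le t}|y^{t'}_u-y^t_u|\le c\,(t'-t)M_t,\qquad M_t=\int_{-\infty}^te^{-(t-u)}(1+|O_u|)\,du .
$$

Thus $X_t-O_t$ is locally Lipschitz, with derivative bounded by $c(1+M_t)$. Since $dO=-O\,dt+\sqrt2\,dW$, Eq. (3) holds with a square-integrable drift.

The law of the process. Take $t=0$ and write $y=y^0$. Reweight the probability measure by $f(O_0)$. The density of the new measure on $\mathcal F_u$ is $f_{-u}(O_u)$. By Girsanov's theorem,

$$d\tilde W=dW-g_{-u}(O_u)\,du/\sqrt2$$

is a Wiener process under the new measure, and $O$ solves Eq. (14) driven by $\tilde W$. By uniqueness, $y$ has the law of the reweighted $O$.

It follows that $y$ is Markov and that $X_0=y_0$ has density $p$. By the reversibility of $O$,

$$
y_{-t}=e^{-t}X_0+\sqrt{1-e^{-2t}}\,\xi\quad\text{in law, with }\xi\text{ independent of }X_0.
$$

Equation (14) shows that the histories of $y$ and $W$ determine each other. Conditioning on $\mathcal F_{-t}$ therefore amounts to observing $X_0$ in Gaussian noise, at signal-to-noise ratio $s(t)=1/(e^{2t}-1)$.

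Equality. Let $m_t(y)=\langle X_0|y_{-t}=y\rangle$. Differentiating Bayes' formula gives

$$\nabla m_t=\frac{{\rm Cov}(X_0|y_{-t}=y)}{2\sinh t}.$$

By Itô's formula, the martingale $m_{-u}(y_u)$ has increments $\sqrt2\,\nabla m\,dW$. Equation (4) then gives $R=\Sigma/(2\sinh t)$, and so

$$
\frac{r^2}{\sigma^2}=\frac{\sigma^2}{4\sinh^2t}=-\frac12\,\dot s\,\sigma^2 .
$$

For a vector of finite variance observed in Gaussian noise, the derivative of the mutual information with respect to $s$ is half the minimum mean-square error [16]. Here that error is $n\sigma^2$.

Since $G=H-I(X_0;y_{-t})$, we obtain $\dot G=nr^2/\sigma^2$. Together with Eq. (8), this makes Eq. (5) an equality at every lag. Finally, $s\to0$ as $t\to\infty$, so $G(t)\to H$. ∎

*Two-sided bounds.*

The covariance matrix $\mathsf C$ of a confined system gives the familiar upper bound $H_{\rm G}=\frac12\ln\det(2\pi e\mathsf C)$. Theorem 1 supplies its error bar.

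Suppose that $\mathcal F_t$ is generated by the noise. Itô's representation theorem gives

$$X_0=\langle X_0\rangle+\sqrt{2D_0}\int_{-\infty}^0\mathcal R(-u)\,dW_u .$$

The random matrix $\mathcal R(t)$ is the response given the history up to the kick, and its mean is $R(t)$. Write $\delta\mathcal R=\mathcal R-R$.

**Theorem 3.** Under these assumptions,

$$
0\le H_{\rm G}-H\le D_0\int_0^\infty{\rm tr}\big[\Sigma^{-1}\langle\delta\mathcal R\,\delta\mathcal R^{\sf T}\rangle\big]dt .\tag{15}
$$

In particular, let $b=-AX+\psi(X)$. Suppose that the symmetric part of $A$ has eigenvalues in $[k_-,k_+]$ with $k_->0$, and that $\psi$ is continuously differentiable with $\|\nabla\psi\|\le\varepsilon\le k_-/2$. Then $H_{\rm G}$ and the $t\to\infty$ matrix lower bound differ by at most

$$
14\,n\,\varepsilon^2k_+/k_-^3,\tag{16}
$$

whatever the antisymmetric part of $A$.

*Proof.* The Itô isometry gives $\dot\Sigma=2D_0\langle\mathcal R\mathcal R^{\sf T}\rangle$ and $\Sigma(\infty)=\mathsf C$. Hence

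$$
\frac12\frac{d}{dt}\ln\det\Sigma-D_0\,{\rm tr}[R^{\sf T}\Sigma^{-1}R]=D_0\,{\rm tr}[\Sigma^{-1}\langle\delta\mathcal R\,\delta\mathcal R^{\sf T}\rangle].
$$

Integrate, using Eq. (8) at the lower limit. The right side of Eq. (15) is then exactly the difference between $H_{\rm G}$ and the matrix lower bound. This proves Eq. (15).

In the example the flow is contracting, so the steady state is a function of the noise history. The Clark–Ocone formula [17] gives $\mathcal R(t)=\langle J_t|\mathcal F_{-t}\rangle$, where $J_t=\partial X_0/\partial X_{-t}$. We have $\|J_t\|\le e^{-k_-t/2}$, and Duhamel's formula gives

$$\|J_t-e^{-At}\|\le\varepsilon te^{-k_-t/2}.$$

Consequently ${\rm tr}\langle\delta\mathcal R\,\delta\mathcal R^{\sf T}\rangle\le n\varepsilon^2t^2e^{-k_-t}$.

For $t\le1/(3k_+)$, all singular values of $\mathcal R$ are at least $e^{-k_+t}-\varepsilon t\ge\frac12$. It follows that $D_0\|\Sigma(t)^{-1}\|\le2(1/t+3k_+)$ for all $t$. The integral in Eq. (15) is thus at most $2n\varepsilon^2(k_-^{-2}+6k_+k_-^{-3})$, which gives Eq. (16). ∎

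A steady state can therefore be far from Gaussian only if its response varies from one history to another. Eldan, Mikulincer and Zhai [11] derived a bound of the type (15) for martingales, by a change of measure. Their weight is built from the smallest eigenvalue of the mean integrand, which must stay positive. Equation (15) keeps the full covariance, and allows responses that oscillate or vanish, as they do in driven systems.

*Fluids of identical particles.*

In a fluid, part of $G$ only records which particle went where, and this part must be subtracted. Consider $N$ identical particles in a periodic box of side $L$ in $d$ dimensions, with $n=Nd$ and density $\rho=N/L^d$. Let $h$ be the entropy per particle of the unlabeled configuration, and $h_{\rm id}=1-\ln\rho$ its ideal-gas value in the thermodynamic limit.

Let $\kappa$ be the centered Gaussian density on $\mathbb R^d$ with variance $\Delta(t)$ per coordinate, and let $\kappa_L$ be the sum of its periodic images.

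**Theorem 4.** Suppose that a steady state of Eq. (3) has structure factor $S(q)\le S_*$ for all $q\neq0$, where $S_*\ge1$. Then, for every $t>0$,

$$
h-h_{\rm id}\ge\frac d2\ln\frac{2D_0t}{\Delta(t)}-\frac d2\int_0^t\frac{1-\eta(u)}u\,du-\big[(1+x)\ln(1+x)-x\ln x\big].\tag{17}
$$

Here $x=S_*\kappa_L(0)/\rho$, which for large $L$ at fixed $\Delta(t)$ tends to $S_*/[\rho\,(2\pi\Delta(t))^{d/2}]$.

*Proof.* Let $\mathcal X$ be the unordered set of positions at time $0$. Given $\mathcal F_{-t}$, specifying $Y_t$ is equivalent to specifying $\mathcal X$ and a discrete assignment $\pi$. The assignment says which point of $\mathcal X$, and which periodic image of it, each particle has reached. This correspondence preserves volume, so

$$
G(t)=H(\mathcal X|\mathcal F_{-t})+H(\pi|\mathcal X,\mathcal F_{-t})\le Nh+H(\pi|\mathcal X,\mathcal F_{-t}).
$$

The last entropy is at most $-\langle\ln P(\pi)\rangle$ for any rule $P$ that guesses $\pi$ from $\mathcal X$ and $\mathcal F_{-t}$. We use the random ordering of Radhakrishnan's proof of Bregman's theorem [18].

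Give the particles independent marks $U_i$, uniform on $[0,1]$, and assign them in order of decreasing mark. Particle $i$ picks an image $z$ of an unassigned point with probability proportional to $\kappa(z-X^i_{-t})$. Along the true assignment, the normalization of this choice is

$$Z_i=\sum_{j:\,U_j\le U_i}\kappa_L(X_0^j-X^i_{-t}).$$

Hence $H(\pi|\mathcal X,\mathcal F_{-t})\le\sum_i\langle\ln Z_i-\ln\kappa(Y^i_t)\rangle$.

Conditionally on $U_i=u$, the mean of $Z_i$, averaged over $i$, is $a_{\rm s}+ua_{\rm d}$, where

$$
a_{\rm s}=\frac1N\sum_i\langle\kappa_L(X^i_0-X^i_{-t})\rangle,\qquad a_{\rm d}=\frac1N\sum_{i\ne j}\langle\kappa_L(X^j_0-X^i_{-t})\rangle .
$$

Jensen's inequality now gives

$$
h\ge\frac{G(t)}N-\frac d2\ln(2\pi e\Delta)-\int_0^1\ln(a_{\rm s}+ua_{\rm d})\,du.\tag{18}
$$

Expand $\kappa_L$ in its Fourier series, whose coefficients are positive. In a steady state the intermediate scattering function is bounded in modulus by $S(q)$. Therefore $a_{\rm s}+a_{\rm d}\le\rho+S_*\kappa_L(0)$. Also $a_{\rm s}\le\kappa_L(0)$, so

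$$
a_{\rm s}+ua_{\rm d}=(1-u)a_{\rm s}+u(a_{\rm s}+a_{\rm d})\le\rho\,(u+x).
$$

Inserting this and Eq. (5) in Eq. (18) proves Eq. (17). ∎

Every term in Eq. (17) is intensive, and $t$ may be chosen after the measurement. For the ideal gas the bound tends to the exact value when $L\to\infty$ and then $t\to\infty$. Equation (18) is sharper and needs no bound on $S(q)$, since $a_{\rm s}$ and $a_{\rm d}$ are integrals of the self and distinct van Hove functions.

If the fluid has long-time mobility $\mu$ and self-diffusion coefficient $D$, the version of $\eta$ built from $\Delta$ tends to $(\mu/\mu_0)^2D_0/D$, where $\mu_0$ is the bare mobility. When this limit is below one, the integral grows logarithmically and the best lag is finite.

*Other transport coefficients and inertia.*

Reference [1] asks for entropy bounds from further kinetic coefficients. Let $\varphi$ be a conserved charge or solute density on a periodic lattice, with

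$$d\varphi=-\nabla\cdot(j_t\,dt+\sqrt{2\Lambda_0}\,dW_t),$$

where $j_t$ is any non-anticipating current of bounded mean square. At fixed total charge, the field $(-\nabla^2)^{-1/2}(\varphi-\bar\varphi)$ obeys Eq. (3) with $D_0=\Lambda_0$. In a translation-invariant steady state of finite variance, $R$ and $\Sigma$ are diagonal in Fourier space. The matrix form of Theorem 1 becomes

$$
H[\varphi]\ge\frac12\sum_{q\ne0}\ln(4\pi e\Lambda_0\hat q^2t)-\frac12\int_0^t\frac{du}{u}\sum_{q\ne0}\left[1-\frac{2\Lambda_0\hat q^2u\,|r_q(u)|^2}{\sigma_q^2(u)}\right].\tag{19}
$$

Here $\hat q^2$ is the eigenvalue of $-\nabla^2$, and $\sigma_q^2$ is the spread of the normalized Fourier mode of $\varphi$. The product $\Lambda_0r_q(t)$ is the longitudinal conductivity at wavevector $q$, a time $t$ after a field is switched on.

The same rescaling applies to transverse momentum with additive stress noise. There $r_q$ is the decay of an imposed shear wave, which defines the generalized viscosity.

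Inertia requires only a change in Step 1. Let $dX=AX\,dt+\mathsf M(\phi_t\,dt+dW_t)$, with constant matrices $A$ and $\mathsf M$ and $\langle|\phi_t|^2\rangle\le n\tilde B^2$. Suppose that

$$Q(t)=\int_0^te^{Au}\mathsf M\mathsf M^{\sf T}e^{A^{\sf T}u}du$$

is invertible, as it is for underdamped particles when $X$ collects positions and velocities.

The vector $Q^{-1/2}(X_0-e^{At}X_{-t})$ is a linear image of the drifted Wiener path. It is a standard Gaussian plus a term of mean square at most $n\tilde B^2t$. Step 1 applies to it with $\beta=\tilde B\sqrt t$. Step 2 is unchanged, with the noise response $\Gamma$ in place of $\sqrt{2D_0}R$ in Eq. (4). For a confined system and $\tilde B^2t_0\le1$,

$$
H\ge\frac12\ln\det[2\pi eQ(t_0)]-n\tilde B\sqrt{t_0}+\frac12\int_{t_0}^t{\rm tr}[\Gamma^{\sf T}\Sigma^{-1}\Gamma]\,du.\tag{20}
$$

*Direction 1: Tightness for specific models.*

Theorem 2 establishes tightness over all dynamics, using hidden memory and the exact spread $\sigma^2$. It does not make the bound exact for a given nonlinear model. The gap has to be assessed numerically, which we have not done. In a glass, $G(t)$ omits the entropy of basins that the system cannot reach within the lag $t$.

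*Direction 2: Other kinds of noise.*

Ideal hard cores and state-dependent noise fall outside Step 1. Step 2 does not use the equation of motion, so only a new short-lag estimate is needed for them. Systems with no continuous noise require a different argument.

In conclusion, the entropy of the propagator bounds the steady-state entropy from below, and is itself bounded from below by the response and spread of a tagged particle. The resulting inequality needs no relaxation time, remains valid with hidden degrees of freedom, and can be attained for strongly correlated distributions. Combined with an upper bound from static data, it confines the entropy of a driven or active system to an interval.
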